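# A doubly refined Razumov–Stroganov correspondence and the positivity of dislocation polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify every entry of the ground state of the O(1) loop model on a cylinder with two opposite dislocations with a two-variable generating function of fully packed loops. This proves Di Francesco's doubly refined Razumov–Stroganov conjecture and supplies the entrywise interpretation that it lacked. We also prove his positivity conjectures for the sum of the entries, both with any number of dislocations and on a strip of any width. These sums count descending plane partitions, cyclically symmetric transpose-complement plane partitions or a variant of the latter, according to explicit statistics.

## 1. Introduction: ASM, FPL and dislocations

The number of $n\times n$ alternating sign matrices (ASM) is $A_n=\prod_{j=0}^{n-1}(3j+1)!/(n+j)!$. Each ASM can be drawn as a fully packed loop (FPL) configuration, whose paths pair $2n$ boundary points into a link pattern. Razumov and Stroganov (RS) [1] conjectured that the numbers of FPL with given link patterns form the ground state of the O(1) loop model on a cylinder. Cantini and Sportiello [2] proved this.

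Di Francesco [3,4] deformed the ground state by inserting dislocations in the lattice. Reference [4] contains the following conjectures.

* **(a)** With two opposite dislocations of parameters $t,u$, each entry is a polynomial with non-negative integer coefficients, of degree at most $n-1$ in each variable. The sum of the entries counts ASM by the positions of the 1's in the top and bottom rows.
* **(b)** With $m\le n$ dislocations of parameter $t$, the sum of the entries is a polynomial $P_n(m|t)$ of degree $nm-\lfloor (m^2+1)/2\rfloor$ with non-negative integer coefficients.
* **(c)** On a strip of width $N$, the sum is a polynomial $P^O_N(t)$ of degree $\lfloor (N-1)^2/4\rfloor$ with non-negative integer coefficients.

It also asks what the entries in (a) and the coefficients in (b) and (c) count.

Di Francesco and Zinn-Justin [5] expressed the sum of the entries of the inhomogeneous ground state as a Schur function, which proves the sum rule in (a). On the strip one obtains a symplectic character [6,7,8]. These characters must be evaluated at complex arguments, so they do not show the signs of the coefficients. The natural six-vertex sum is not even positive: for $n=m=3$ it equals
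$$(1-t+t^2)P_3(3|t)=1+3t^2-t^3+3t^4+t^6 .$$
For $m\le2$, plane partition interpretations of the sum are known [9,10]. For individual entries, the strongest earlier result we know is that of Cantini and Sportiello [11], who gave an FPL interpretation for one dislocation.

Here we prove (a), (b) and (c), each through a combinatorial formula (Theorems 1, 2 and 3). Theorem 1 develops the method of [11] so that it applies to two sides of the square at once. Theorem 2 rests on arranging the spectral parameters of a lozenge model along a Sturmian word. With the right phase, every tiling then carries the same power of the troublesome factor $1-t+t^2$.

Section 2 defines the ground states and collects the known results that we use. Section 3 treats two dislocations, Section 4 any number of them, and Section 5 the strip. Section 6 states what remains open. Two appendices give small cases worked by hand.

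## 2. The O(1) loop gas with dislocations

### 2.1. Transfer matrices

Vectors are linear combinations of link patterns. The Temperley–Lieb generator $e_i$ joins the partners of $i$ and $i+1$ and creates the arch $(i,i+1)$. Closed loops have weight 1, so $e_i^2=e_i$. The rotation $r$ sends the label $i$ to $i+1$, and
$$X_i(t)=t+(1-t)e_i .$$

On the cylinder of perimeter $2n$, let $\Delta$ be a set of $m\geq1$ pairwise non-adjacent sites. The ground states of [4] are the fixed vectors of
$$r\,X_{2n}(t)X_n(u),\qquad r\prod_{k\in\Delta}X_k(t),\qquad X_1(t)X_2(t)\cdots X_{N-1}(t) \tag{2.1}$$
in cases (a), (b) and (c) respectively. For $0<t,u<1$ these matrices are stochastic and irreducible, so the fixed vectors are unique up to a factor. The other indented strips of [4] have ground states related to ours by operators $X_i(t)$, which preserve the sum of the entries.

In cases (b) and (c) we scale the entries to be coprime polynomials in $t$. Their sums are $P_n(m|t)$ and $P^O_N(t)$. As in [4], the remaining constant is fixed by
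$$P_n(m|1)=A_n,\qquad P^O_{2n}(1)=A_V(2n+1),\qquad P^O_{2n-1}(1)=N_8(2n). \tag{2.2}$$
Here $A_V(2n+1)$ counts vertically symmetric ASM, and $N_8(2n)$ counts cyclically symmetric transpose-complement plane partitions (CSTCPP) in a cube of side $2n$.

### 2.2. Spectral parameters

Put $q=e^{2\pi i/3}$ and $\langle z,z'\rangle=qz-q^{-1}z'$. In both geometries there is a vector $\Phi(z_1,z_2,\dots)$ satisfying
$$\Phi(\dots,z_i,z_{i+1},\dots)=X_i\!\left(\frac{\langle z_i,z_{i+1}\rangle}{\langle z_{i+1},z_i\rangle}\right)\Phi(\dots,z_{i+1},z_i,\dots). \tag{2.3}$$
We use the following known properties. The symbol $\doteq$ means equality up to a non-zero constant.

*Cylinder* [5]. The vector is polynomial, and $\Phi(z_{2n},z_1,\dots,z_{2n-1})=r\Phi(z_1,\dots,z_{2n})$. The entry of the fully nested pattern is $\prod\langle z_i,z_j\rangle$, taken over $i<j\le n$ and $n<i<j$. The sum of the entries is $\doteq s_n$, the Schur function of shape $(n-1,n-1,\dots,1,1)$. It obeys
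$$s_n(z,q^2z,z_3,\dots)\doteq \prod_{j\ge3}(qz-z_j)\;s_{n-1}(z_3,\dots). \tag{2.4}$$

*Strip* [6,7,8]. The vector is a Laurent polynomial, invariant under $z_1\to1/z_1$ and under $z_N\to1/z_N$. The fully nested entry is
$$\prod_{i<j\le\lceil N/2\rceil}\frac{\langle z_i,z_j\rangle\langle z_i^{-1},z_j\rangle}{z_j}\prod_{\lceil N/2\rceil<i<j}\frac{\langle z_i,z_j\rangle\langle z_i,z_j^{-1}\rangle}{z_i}.$$
The sum of the entries is $\doteq\chi_N$, the character of $Sp(2N)$ with highest weight $(\lfloor (N-i)/2\rfloor)_{1\le i\le N}$. It obeys
$$\chi_N(z,q^2z,z_3,\dots)=\prod_{j\ge3}(1-qz/z_j)(z_j-q^2/z)\;\chi_{N-2}(z_3,\dots). \tag{2.5}$$

*Both geometries* [5,7]. The system (2.3) is triangular. Every entry is obtained from the fully nested one by taking linear combinations and applying the operators $\langle z_i,z_{i+1}\rangle\partial_i$, where $\partial_i$ is the divided difference in $z_i,z_{i+1}$.

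### 2.3. Back to the variable $t$

Set
$$\alpha(t)=-(q+q^{-1}t),\quad \beta(t)=-(q^{-1}+qt),\quad z(t)=\beta/\alpha,\quad c(t)=\alpha\beta=1-t+t^2 .$$
Then $\alpha(1)=z(1)=1$, and
$$\langle z(s),z(t)\rangle=(q-q^{-1})\,\frac{1-t+st}{\alpha(s)\alpha(t)}. \tag{2.6}$$
Write $\kappa=\lfloor (m-1)^2/4\rfloor$, $\delta=\lfloor (N-1)^2/4\rfloor$ and $\zeta^2=z(t)$.

**Lemma 1.** *With $m$ arguments equal to $z(t)$ in the first formula,*
$$P_n(m|t)\doteq\alpha^{m(n-1)}c^{-\kappa}\,s_n(z(t),\dots,z(t),1,\dots,1),\qquad P^O_N(t)\doteq(\alpha\zeta)^\delta\chi_N(\zeta,\dots,\zeta).$$
*In particular $P_n(m|t)$ does not depend on $\Delta$. The degrees are those stated in (b) and (c).*

*Proof.* On the cylinder, put $z(t)$ at the sites $k+1$, $k\in\Delta$, and 1 elsewhere. By (2.3), (2.6) and rotation covariance, $\Phi$ is then fixed by the second operator in (2.1).

In any $m$ of the variables, each monomial of the nested entry has total degree between $\kappa$ and $m(n-1)-\kappa$. Indeed, if $m_1$ and $m_2$ of these variables lie in the two halves, then $\binom{m_1}2+\binom{m_2}2\ge\kappa$ factors involve two of them. The operator $\langle z_i,z_{i+1}\rangle\partial_i$ sends a monomial to monomials whose exponent vectors lie on the segment between the original one and its transposition. Hence all entries obey the same bounds.

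It follows that $\alpha^{m(n-1)}c^{-\kappa}\Phi$ has polynomial entries, of degree at most
$$m(n-1)-2\kappa=nm-\lfloor (m^2+1)/2\rfloor .$$
Some rotation of the nested pattern has $|m_1-m_2|\le1$, and its entry is a monomial in $t$. At $t=0$ and $t=\infty$ we have $z(t)=q^{\pm1}$, and $m$ applications of (2.4) show that $s_n\ne0$ there. So the entries are coprime and their sum has the maximal degree.

On the strip, take all $z_i=\zeta^{-1}$. Invert $z_1$, move it to the right end with (2.3), and invert it again. This shows that $\Phi$ is fixed by the third operator in (2.1). All monomials of the nested entry, and hence of every entry, have total degree in $\{-\delta,-\delta+2,\dots,\delta\}$. Thus $(\alpha\zeta)^\delta\Phi$ has polynomial entries of degree at most $\delta$, and its nested entry is a monomial. At $t=0,\infty$ we may take $\zeta=q^{\pm1}$. Then $\chi_N\ne0$ by (2.5) with $z=q^2$, and we conclude as before. ∎

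## 3. Two dislocations: a doubly refined RS correspondence

### 3.1. Geometrical setting

Place the entries of an ASM $A$ at the vertices $(x,y)$, $1\le x,y\le n$, with $x$ counted from the left and $y$ from the bottom. The face $(x,y)$, $0\le x,y\le n$, has lower left corner $(x,y)$ and height
$$H(x,y)=x+y-2\sum_{x'\le x,\;y'\le y}A(x',y').$$
Adjacent heights differ by 1. The *toggle* at an inner face does nothing unless its four neighbours have the same height. In that case it flips the height of the face to its other possible value. Toggles are involutions, and toggles at non-adjacent faces commute.

Let $b(A)$ be the position of the 1 in the bottom row, counted from the left. Let $b'(A)$ be the position of the 1 in the top row, counted from the right. The sequence $H(x,1)$ has a single descent, from $x=b-1$ to $x=b$. In this row only the faces $(b-1,1)$ and $(b,1)$ can flip, and they change $b$ by $-1$ and $+1$ respectively.

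For an integer "time" $\tau$, colour a vertical edge black if the larger of the two adjacent heights has the parity of $\tau$. Colour a horizontal edge black if it does not. The black edges form an FPL configuration, whose straight vertices are the non-zero entries of $A$. A flip replaces two parallel black sides of a face by the other two.

Number the external edges counterclockwise modulo $4n$, so that the bottom edge of column $x$ has number $x$. At time $\tau$, give the label $i$ (modulo $2n$) to the black external edge with number $\tau+2-2i$. Call the resulting link pattern $\Pi_\tau(A)$. The usual, clockwise labelled, link pattern is $\pi(A)=\Pi_1(A)$, and $\Pi_{\tau-2}=r^{-1}\Pi_\tau$.

Let $G_\tau$ be the product of the toggles at all inner faces with $x+y\equiv\tau \pmod 2$. Together with the exchange of colours, this is half of Wieland's gyration. It preserves the connections and moves each endpoint across the adjacent boundary face of that parity [12] (see also [2,11]). In our notation,
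$$\Pi_{\tau+1}(G_\tau A)=\Pi_\tau(A). \tag{3.1}$$

**Lemma 2.** *Suppose $b(A)=\tau+1$. Then $\Pi_\tau(A)$ contains the arch $(2n,1)$. If $A'$ is obtained from $A$ by a toggle in the row of faces $y=1$, then $\Pi_\tau(A)=e_{2n}\Pi_\tau(A')$. The same holds for $b'$, with the arch $(n,n+1)$, the row $y=n-1$ and $e_n$.*

*Proof.* The vertex $(\tau+1,1)$ is straight and its bottom edge is white. Its two horizontal edges are therefore black, and they join the external edges $\tau$ and $\tau+2$. These carry the labels 1 and $2n$.

If the toggle flips its face, the bottom side of that face lies on this path. In $A'$, the paths from 1 and $2n$ reach the two lower corners of the face and go up its vertical sides. Joining them with $e_{2n}$ has the same effect as restoring the top side, and it recreates the arch. The statement for $b'$ follows by a half-turn. ∎

### 3.2. The correspondence

Let $S_\tau$ be the product of the toggles at the inner faces with $|x-y|\in\{\tau,\tau+2,\tau+4,\dots\}$, and put
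$$S=S_{n-2}\cdots S_2S_1 .$$
This is a bijection on ASM. It runs the gyration for a time that grows with the distance from the diagonal.

**Theorem 1.** *For $n\ge2$, the vector with entries*
$$\Psi(\pi|t,u)=\sum_{A:\ \pi(A)=\pi}t^{\,b(SA)-1}\,u^{\,b'(SA)-1} \tag{3.2}$$
*is fixed by $rX_{2n}(t)X_n(u)$.*

This contains all of (a). Positivity and the degree bounds are visible in (3.2), and the sum rule holds because $S$ is a bijection. The normalization is also that of [4]. The pattern of $n$ arches nested around $(1,2)$ comes only from the matrix with $H=|x-y|$, which is fixed by $S$ and has weight 1.

### 3.3. Proof by omitted toggles

For $n=2$ the vector is $(1,tu)$ and the claim is immediate. Assume $n\ge3$, and write $\mathrm{wt}(B)=t^{b(B)-1}u^{b'(B)-1}$.

**Reordering the gyration.** Regard $G_{n-2}\cdots G_1G_0$ as a word in toggles. Its letters are indexed by a face $(x,y)$ and a step $\tau\equiv x+y \pmod 2$. Let $W_-$, $W_0$ and $W_+$ be the subwords on which $\tau-|x-y|$ is negative, zero and positive.

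If two letters lie at equal or adjacent faces, then $\tau-|x-y|$ is at least as large for the later one. Sorting the letters into the three subwords therefore keeps the order of all such pairs, and
$$G_{n-2}\cdots G_0=W_+W_0W_- . \tag{3.3}$$
Moreover, each letter finds the same heights on its face and the four neighbours in both orders. This remains true when some letters are replaced by the identity.

The word $W_0$ toggles each inner face exactly once. It toggles $(x,1)$ and $(n-x,n-1)$ at step $x-1$. From the definitions, $W_-=SG_{-1}$ and $W_0W_-=SG_0$. Hence (3.1) gives
$$\Pi_0(W_-^{-1}B)=r^{-1}\pi(S^{-1}B),\qquad \Pi_{n-1}(W_+B)=\pi(S^{-1}B),$$
and therefore
$$r^{-1}\Psi=\sum_B\mathrm{wt}(B)\,\Pi_0(W_-^{-1}B),\qquad \Psi=\sum_B\mathrm{wt}(B)\,\Pi_{n-1}(W_+B). \tag{3.4}$$

**Four projections.** The idempotents $e_{2n}$ and $e_n$ commute. For $J\subset\{\text{bottom},\text{top}\}$, let $Q_J$ be the product of two factors:

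* $e_{2n}$ if bottom $\in J$, and $1-e_{2n}$ otherwise;
* $e_n$ if top $\in J$, and $1-e_n$ otherwise.

Then $\sum_JQ_J=1$ and $Q_JX_{2n}(t)X_n(u)=\lambda_JQ_J$. Here $\lambda_J$ has a factor $t$ if bottom $\notin J$ and a factor $u$ if top $\notin J$. It suffices to prove
$$Q_J\,r^{-1}\Psi=\lambda_JQ_J\Psi\quad\text{for each }J. \tag{3.5}$$

Let $W_J$ be $W_0$ with its letters in row $y=1$ omitted if bottom $\in J$, and its letters in row $y=n-1$ omitted if top $\in J$. It is a bijection. Fix $B$. Starting from $B_0=W_-^{-1}B$, apply $G_0,\dots,G_{n-2}$ in their original order, with the same letters omitted. This gives matrices $B_0,B_1,\dots,B_{n-1}$, with $B_{n-1}=W_+W_JB$.

**Claim A.** *The vector $v=Q_J\Pi_\tau(B_\tau)$ does not depend on $\tau$.*

By (3.1), only omitted letters that would have flipped their face matter. Suppose bottom $\in J$, and put $h=b(B)$. Row $y=1$ does not change during $W_J$, so such a letter in that row is $(h-1,1)$ at step $h-2$, or $(h,1)$ at step $h-1$.

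This letter sees the descent between the faces $(h-1,1)$ and $(h,1)$ in both orders. So in the original order $b=h$ at both ends of its step, and one of these ends is the time $h-1$. The toggles of one step commute. We may therefore write the step as the complete $G_\tau$ and one extra toggle, placed at the end where the time is $h-1$. By Lemma 2, the extra toggle does not change $e_{2n}\Pi_{h-1}$, and so it does not change $Q_J\Pi_{h-1}$.

Omitted letters in the top row are treated in the same way. If both kinds occur in one step, the argument applies to each, because a toggle in one of the two rows does not alter the other. This proves Claim A.

**Claim B.** *If $v\ne0$, then $\mathrm{wt}(B)=\lambda_J\,\mathrm{wt}(W_JB)$.*

If bottom $\in J$, then $b(W_JB)=b(B)$. Suppose bottom $\notin J$, and put $h=b(B)$. The word $W_J$ visits $(1,1),(2,1),\dots$ in this order, and no face before $(h-1,1)$ can flip. If $(h-1,1)$ flips, no later face of the row can, so $b(W_JB)=h-1$ as required.

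Otherwise $b(B_{h-1})=h$. For $h\ge2$, this holds because the letter $(h-1,1)$ of step $h-2$ sees the descent at $h$ and leaves it in place. For $h=1$, it holds because $W_-$ has no letter at $(1,1)$. By Lemma 2, the factor $1-e_{2n}$ then annihilates $\Pi_{h-1}(B_{h-1})$, so $v=0$. The top row is symmetric, and Claim B follows.

The two claims give
$$\mathrm{wt}(B)\,Q_J\Pi_0(W_-^{-1}B)=\lambda_J\,\mathrm{wt}(W_JB)\,Q_J\Pi_{n-1}(W_+W_JB).$$
Summing over $B$ and using (3.4) yields (3.5). ∎

For one side of the square, the splitting by $e_i$ and $1-e_i$ and the use of a modified gyration come from [11]. Reorderings of toggle words related to (3.3) appear in [13]. What allows two sides here is that the single word $W_0$ contains the relevant toggles of both.

## 4. Arbitrarily many dislocations: descending plane partitions

### 4.1. Geometrical setting

Given integers $d$ and $L$, consider the triples $(i,j,k)$ with $0\le i,j,k<L$. Call a triple an *upper* vertex if its sum is $d$, and a *lower* vertex if its sum is $d-1$. Join two vertices if they differ in exactly one coordinate. The result is a piece of the honeycomb lattice, whose perfect matchings are lozenge tilings. An edge has type 1, 2 or 3 according to the coordinate that changes. It *carries* the pair $(j,k)$, $(k,i)$ or $(i,j)$ respectively.

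Let $n\ge2$; the case $n=1$ is trivial. Let $\Gamma_n$ be the quotient of this graph, for $d=3n$ and $L=2n$, by cyclic permutation of the coordinates. The vertex $(n,n,n)$ is given a single edge, which carries $(n,n)$ and belongs to every perfect matching.

The perfect matchings of $\Gamma_n$ are the cyclically symmetric tilings of a hexagon with sides alternately $n+1$ and $n-1$ and a central triangular hole of side 2. They are in bijection with descending plane partitions of order $n$ [14], so there are $A_n$ of them [15].

One matching is easy to describe. Apart from the two ends of the central edge, each vertex has exactly one representative with $j\le n<k$. Hence the central edge and the edges of type 1 carrying
$$(j,k),\qquad 0\le j\le n<k<2n, \tag{4.1}$$
form a perfect matching $M_0$, with $n^2$ edges.

### 4.2. A Sturmian statistic

Fix $1\le m\le n$. Choose an irrational $\rho$ with $\frac m2-\frac16<n\rho<\frac m2$. Put $\rho_0=0$ for odd $m$ and $\rho_0=\frac13$ for even $m$, and define
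$$I(j)=\Big\lfloor\rho\big(j-n-\tfrac13\big)+\rho_0\Big\rfloor,\qquad \varepsilon_j=I(j+1)-I(j)\in\{0,1\}.$$
Since $0<\rho<\frac12$, we have
$$I(0)=-\lceil m/2\rceil,\qquad I(n+1)=0,\qquad I(2n)=\lfloor m/2\rfloor . \tag{4.2}$$
In particular the word $\varepsilon_0\cdots\varepsilon_{2n-1}$ contains $m$ ones. Let $\mathrm{st}_m(M)$ be the number of edges of $M$ that carry a pair $(j,k)$ with $\varepsilon_j=1$ and $\varepsilon_k=0$.

**Theorem 2.** *For $1\le m\le n$,*
$$P_n(m|t)=\sum_{M}t^{\,\mathrm{st}_m(M)},$$
*where $M$ runs over the perfect matchings of $\Gamma_n$.*

Together with Lemma 1, this proves (b). The word $\varepsilon$ was chosen for the following property.

**Lemma 3.** *Put $m'=\varepsilon_n+\dots+\varepsilon_{2n-1}$. For every perfect matching $M$ of $\Gamma_n$,*
$$\sum_{(j,k)\in M}\varepsilon_j\varepsilon_k=\kappa+m',\qquad \sum_{(j,k)\in M}(\varepsilon_j+\varepsilon_k)=m(n-1)+2m'.$$

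*Proof.* Put $\Sigma(i,j,k)=I(i)+I(j)+I(k)-3\rho_0$. If $i+j+k=3n+1$, the arguments of the three floors are irrational and add up to the integer $3\rho_0$. Their fractional parts add up to 1 or 2. So $\Sigma(i,j,k)$ is a zero of
$$g(s)=\tfrac12(s+1)(s+2).$$

Consider the edge between the lower vertex $(i,j,k)$ and the upper vertex $(i+1,j,k)$, and put $s=\Sigma(i+1,j,k)$. Both $s+\varepsilon_j$ and $s+\varepsilon_k$ are values of $\Sigma$ at triples of sum $3n+1$. The identity
$$g(s+x+y)-g(s+x)-g(s+y)+g(s)=xy$$
therefore gives
$$\varepsilon_j\varepsilon_k=g\big(\Sigma(i+1,j,k)\big)+g\big(\Sigma(i+1,j+1,k+1)\big).$$
Also $\varepsilon_j+\varepsilon_k=\Sigma(i+1,j+1,k+1)-\Sigma(i+1,j,k)$.

Each right-hand side is a function of the upper vertex plus a function of the lower vertex, and these functions are cyclically invariant. Hence both sums are independent of $M$.

We evaluate them on $M_0$, using (4.1) and (4.2). They are
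$$\lceil m/2\rceil\lfloor m/2\rfloor+\varepsilon_n\qquad\text{and}\qquad(n-1)\lceil m/2\rceil+(n+1)\lfloor m/2\rfloor+2\varepsilon_n .$$
Since $m'=\lfloor m/2\rfloor+\varepsilon_n$ and $\kappa=(\lceil m/2\rceil-1)\lfloor m/2\rfloor$, these are the stated values. ∎

### 4.3. Matchings and the Schur function

It remains to connect $\Gamma_n$ with $s_n$. We use edge weights of the kind found in [16,17]. The method compares a Kasteleyn matrix with a multiplication map, as is done for unweighted tilings in [18,19].

Let $\ell^1_i,\ell^2_j,\ell^3_k$ be three sequences of linear forms in two variables $\xi,\eta$. Write $[\ell,\ell']$ for the determinant of the coefficients of two forms, and put
$$f_{ijk}=\prod_{a<i}\ell^1_a\prod_{a<j}\ell^2_a\prod_{a<k}\ell^3_a .$$
The linear relation among three binary linear forms gives
$$[\ell^2_j,\ell^3_k]\,f_{i+1,j,k}+[\ell^3_k,\ell^1_i]\,f_{i,j+1,k}+[\ell^1_i,\ell^2_j]\,f_{i,j,k+1}=0. \tag{4.3}$$
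We take these three brackets as the weights of the edges at the lower vertex $(i,j,k)$. Let $K$ be the weighted adjacency matrix, as a map from lower to upper vertices.

Two standard facts will be used.

* If all bounded faces of a planar bipartite graph are hexagons, then $\pm\det K$ is the weighted sum over perfect matchings (Kasteleyn; see [20]).
* Let $K,\Theta$ be square matrices over a polynomial ring $R$, and let $p\in R$ be irreducible. Suppose that a map $\operatorname{coker}K\to\operatorname{coker}\Theta$ is onto over the fraction field of $R/(p)$. Then $p$ divides $\det K$ at least as often as it divides $\det\Theta$. Indeed, by Nakayama's lemma the map is onto over the discrete valuation ring $R_{(p)}$, where the valuation of a determinant is the length of the cokernel.

**Lemma 4.** *We have*
$$\sum_M\prod_{(j,k)\in M}\langle z_j,z_k\rangle\doteq z_nz_{n+1}\cdots z_{2n-1}\;s_n(z_0,\dots,z_{2n-1}).$$

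*Proof.* Let $\sigma$ be the substitution $(\xi,\eta)\to(q\xi,q^{-1}\eta)$. Take $\ell^1_j=\xi-z_j\eta$, $\ell^2_j=\sigma\ell^1_j$ and $\ell^3_j=\sigma^2\ell^1_j$. An edge carrying $(j,k)$ then has weight $\langle z_j,z_k\rangle$.

Delete the two ends of the central edge from $\Gamma_n$. The face around the centre is the quotient of an 18-cycle, so all bounded faces are hexagons. The left side of the lemma is therefore $\pm\det K$. It has degree $n^2$, and it is non-zero when all $z_j=1$.

Put $F=\prod_{j<2n}\ell^1_j$ and $\mathrm{Tr}=1+\sigma+\sigma^2$. Let $\Theta$ send a form $g$ of degree $n$ to the invariant form $\mathrm{Tr}(Fg)$. The invariant forms of degree $3n$ have the basis $\xi^{3n-3a}\eta^{3a}$, $0\le a\le n$. Writing $\mathsf e_k$ for the elementary symmetric functions, the dual Jacobi–Trudi identity gives
$$\det\Theta\doteq\det(\mathsf e_{3a-b})_{0\le a,b\le n}=z_0\cdots z_{2n-1}\,s_n .$$
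By (4.3), sending an upper vertex $(i,j,k)$ to $\mathrm{Tr}f_{ijk}$ defines a map $\operatorname{coker}K\to\operatorname{coker}\Theta$. The terms of (4.3) with an index $2n$ are multiples of $F$, $\sigma F$ or $\sigma^2F$, so their traces lie in the image of $\Theta$.

Let $p$ be an irreducible polynomial other than $z_0,\dots,z_{n-1}$, and work over the fraction field of $\mathbb C[z]/(p)$. If $i+j+k<3n$, the forms $\ell^1_i,\ell^2_j,\ell^3_k$ span all linear forms. Otherwise $p$ would divide $\langle z_i,z_j\rangle$, $\langle z_j,z_k\rangle$ and $\langle z_k,z_i\rangle$, which forces $i=j=k<n$ and $p\doteq z_i$.

By induction on the degree, every form of degree $3n$ is then a combination of the $f_{ijk}$ with $i,j,k<2n$ and of multiples of $F,\sigma F,\sigma^2F$. Taking traces shows that our map is onto.

No $z_j$ divides $s_n$, so $\det K$ is divisible by $z_n\cdots z_{2n-1}s_n$. Both have degree $n^2$. ∎

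*Proof of Theorem 2.* In Lemma 4, put $z_j=z(t)$ if $\varepsilon_j=1$, and $z_j=1$ otherwise. By (2.6), and up to a common constant, an edge has weight $1$, $1/\alpha$, $t/\alpha$ or $c/\alpha^2$ when $(\varepsilon_j,\varepsilon_k)$ is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$. Lemma 3 and $z(t)=c/\alpha^2$ give
$$\frac{c^{\kappa+m'}}{\alpha^{m(n-1)+2m'}}\sum_Mt^{\,\mathrm{st}_m(M)}\doteq\Big(\frac c{\alpha^2}\Big)^{m'}s_n(z(t),\dots,z(t),1,\dots,1).$$
By Lemma 1, $\sum_Mt^{\mathrm{st}_m(M)}\doteq P_n(m|t)$. Both sides equal $A_n$ at $t=1$. ∎

## 5. Open case: the O(1) loop gas on a strip

### 5.1. Geometrical setting

Let $\Gamma^O_N$ be the graph of Section 4.1 with $d=2\lfloor 3N/2\rfloor$ and $L=2N$, restricted to the vertices with $i>j>k$. It is the part of the honeycomb lattice inside a convex region, so its bounded faces are hexagons.

Mark its edges according to their type and the parities of their upper vertex. A dash denotes an unmarked edge.

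| parities of $(i,j,k)$ | type 1 | type 2 | type 3 |
|---|---|---|---|
| even, even, even | $t$ | – | $1$ |
| even, odd, odd | $1$ | $t$ | – |
| odd, odd, even | – | $1$ | $t$ |
| odd, even, odd | – | – | – |

Let $\mathrm{st}(M)$ be the number of edges of $M$ marked $t$.

**Theorem 3.** *For $N\ge2$,*
$$P^O_N(t)=\sum_Mt^{\,\mathrm{st}(M)},$$
*where $M$ runs over the perfect matchings of $\Gamma_N^O$.*

Together with Lemma 1, this proves (c). For $N=2$ and $N=3$ the graph is an edge and a hexagon, and both sides are $1$ and $1+t$. From now on $N\ge4$.

### 5.2. Three counts

*Edges of a matching.* Let $D_L(s)$ count the triples $L>i>j>k\ge0$ of sum $s$. For $L-1\le s\le2L-2$, inclusion–exclusion gives
$$6D_L(s)=\binom{s+2}2-3\binom{s-L+2}2-3\,\#\{0\le k<L:\ k\equiv s \bmod 2\}+2\cdot\mathbf 1_{3\mid s}.$$
Substituting, we find
$$D_{2N}(d)=D_{2N}(d-1)=\tbinom N2,\qquad D_N(d/2)+D_N(d/2-1)=\delta . \tag{5.1}$$
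So a perfect matching has $\binom N2$ edges.

*Marked edges.* The dashes in the first three rows of the table are exactly the edges whose lower vertex is (even, odd, even). The map $i\to i+1$ puts these lower vertices in bijection with the upper vertices of the third row. The number of marked edges in any perfect matching is thus the number of upper vertices in the first two rows. Halving the coordinates and rounding down shows that this is $D_N(d/2)+D_N(d/2-1)$. Hence **every perfect matching has exactly $\delta$ marked edges.**

*Matchings.* Write $N=2n-1+\epsilon$ with $\epsilon\in\{0,1\}$. From an upper vertex with $j=k+1$, alternately follow an edge of the matching and increase $j$ by 1, until $i=j$. This is the usual bijection between matchings and non-intersecting lattice paths. Each step lowers $i$ or $k$ by 1.

The paths start at $k=N-1-a$ and end at $k=2(n-1-b)$, where $1-\epsilon\le a,b<n$. By the Lindström–Gessel–Viennot lemma, the number of matchings is
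$$\det\binom{a+b+\epsilon}{2a-b}_{0\le a,b<n},$$
where for $\epsilon=0$ the added row $a=0$ is $(1,0,\dots,0)$.

This is the Mills–Robbins–Rumsey determinant [21]. For $\epsilon=0$ the paths are those that encode CSTCPP, and the value is $N_8(2n)$. For $\epsilon=1$ they encode the variant with a central triangular hole, and the value is $A_V(2n+1)$ [22,7].

### 5.3. Matchings and the symplectic character

For $0\le s<N$ take variables $x_s,y_s$, and put $z_s=y_s/x_s$ and
$$\ell_{2s}=x_s\xi-y_s\eta,\qquad \ell_{2s+1}=y_s\xi-x_s\eta .$$
The substitution $\iota:(\xi,\eta)\to(-\eta,-\xi)$ exchanges $\ell_{2s}$ and $\ell_{2s+1}$. Together with $\sigma$ it generates a group $\mathfrak S_3$. Weight the edges as in (4.3), using
$$\ell^1_j=\ell_j,\qquad\ell^2_j=\sigma\iota\ell_j,\qquad\ell^3_j=\sigma^2\ell_j .$$

**Lemma 5.** *When all $x_sy_s=1$, the weighted sum over the perfect matchings of $\Gamma^O_N$ is $\doteq\chi_N(z_0,\dots,z_{N-1})$.*

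*Proof.* Keep $x_s,y_s$ independent for now. The weighted sum is $\pm\det K$. It has degree $N(N-1)$ by (5.1), and it is non-zero when all variables equal 1. Put $\nu=\lfloor N/2\rfloor$, $v=\xi/\eta$, $Z_s=z_s+1/z_s$ and
$$C_s=\ell_{2s}\ell_{2s+1}=x_sy_s\,\xi\eta\,(v+1/v-Z_s),\qquad F=\prod_sC_s .$$

*The multiplication map.* Let $\mathrm{Alt}$ be antisymmetrization over $\mathfrak S_3$. Let $\Theta(g)=\mathrm{Alt}(Fg)$, for $g$ of degree $2\nu$ and odd under $\iota$. Up to powers of $\xi\eta$, the source and target have the bases $v^b-v^{-b}$ and $v^{3a}-v^{-3a}$, with $1\le a,b\le\nu$. The dual Jacobi–Trudi identity for symplectic characters [23, §24.2] gives
$$\det\Theta\doteq\prod_s(x_sy_s)^\nu\,\det(\mathsf e_{N-3a+b}-\mathsf e_{N-3a-b})_{1\le a,b\le\nu}=\prod_s(x_sy_s)^\nu\,\chi_N ,$$
where the $\mathsf e_k$ are now taken in the $2N$ variables $z_s^{\pm1}$.

Since $d$ is even, the index $k$ in a form $f_{iik}$ of degree $d$ is even, so $f_{iik}$ is fixed by $\sigma\iota$. Likewise $f_{ijj}$ is fixed by $\iota$. Both are killed by $\mathrm{Alt}$. By (4.3), the assignment $(i,j,k)\mapsto\mathrm{Alt}f_{ijk}$ therefore defines a map $\operatorname{coker}K\to\operatorname{coker}\Theta$.

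*Divisibility by the character.* The polynomial $\tilde\chi=\prod_s(x_sy_s)^{\lfloor (N-1)/2\rfloor}\chi_N$ is divisible by no $x_s$ or $y_s$. Let $p$ be one of its irreducible factors. Up to a monomial, the determinant of the three quadratic forms $C_s,\sigma C_{s'},\sigma^2C_{s''}$ is $Z_s+Z_{s'}+Z_{s''}$.

This linear form is coprime to $\chi_N$. Indeed, $\chi_N$ is a symmetric polynomial of degree $\delta$ in the $Z$'s. Its leading monomial omits one variable, so no $Z_s$ divides it. If the three indices are not all equal, the form has at least $\binom N3>\delta$ non-proportional images under permutations, and these cannot all divide $\chi_N$. Coprimality persists under the finite substitution $Z_s=z_s+1/z_s$.

So modulo $p$ any such three forms span all quadratic forms. By induction on the degree, every form of degree $d$ is a combination of multiples of $F,\sigma F,\sigma^2F$ and of the $f_{ijk}$ with even indices below $2N$. On the latter, $\mathfrak S_3$ acts by permuting the indices. Applying $\mathrm{Alt}$ shows that our map is onto modulo $p$. Hence $\tilde\chi$ divides $\det K$.

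*The remaining factor.* For odd $N$, $\tilde\chi$ has degree $N(N-1)$ and we are done. For even $N$ it has degree $N(N-2)$, and it suffices to show that $x_sy_s$ divides $\det K$ for $N/2\le s<N$.

The upper vertex $U=(N+1,N,N-1)$ has a single edge, of weight $\doteq x_{N/2}y_{N/2}$. This settles $s=N/2$.

Let $s>N/2$, and set $x_s=0$ or $y_s=0$. Then $\xi\eta$ divides $F$, so the coefficient of $\xi^d$ vanishes on the image of $\Theta$. It thus defines a linear form on $\operatorname{coker}K$. Its value on $U$ is three times the difference of the coefficients of $\xi^d$ and $\eta^d$ in $f_U$. These are monomials free of $x_s,y_s$. The first contains $x_{N/2}$ and the second does not. So the linear form is non-zero, and $\det K=0$. ∎

*Proof of Theorem 3.* Put $x_s=\zeta^{1/2}$ and $y_s=\zeta^{-1/2}$. The bracket $[\ell_a,\sigma\ell_b]$ equals $q-q^{-1}$ when $a$ and $b$ have the same parity. By (2.6), it has an extra factor $t/(\alpha\zeta)$ when $(a,b)$ is (odd, even), and $1/(\alpha\zeta)$ when it is (even, odd). Since $\iota$ reverses the parity of the index $j$, these cases reproduce the markings in the table.

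Every matching has $\delta$ marked edges, so Lemma 5 reads
$$(\alpha\zeta)^{-\delta}\sum_Mt^{\,\mathrm{st}(M)}\doteq\chi_N(\zeta,\dots,\zeta).$$
By Lemma 1 the sum is $\doteq P^O_N(t)$. The values at $t=1$ agree, by (2.2) and Section 5.2. ∎

## 6. Conclusion and discussion

Reference [4] observed that the two-dislocation ground state does not match the naive doubly refined count of FPL. Theorem 1 explains the mismatch: the link pattern is read on $A$, whereas the two positions are read on $SA$. Theorems 2 and 3 show that the polynomials $P_n(m|t)$ and $P^O_N(t)$ of [4] are generating functions of plane partitions.

One conjecture of [4] is not settled here. For $m\ge3$ evenly spread dislocations, each individual entry is expected to have non-negative coefficients, and we have proved this only for their sum. The argument of Section 3 uses one side of the square for each dislocation, so it does not extend directly. The role of balanced words in Lemma 3 may indicate why even spacing matters. It would also be interesting to transport the statistics $\mathrm{st}_m$ and $\mathrm{st}$ to ASM.

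## Appendix A. The two-dislocation vector for $n=3$

Describe an ASM by its inner heights $(H(1,1),H(2,2);H(2,1),H(1,2))$. The map $S$ toggles the last two faces.

| link pattern | matrices | entry (3.2) |
|---|---|---|
| (12)(34)(56) | (0,2;1,1), (2,2;3,1) | $u+tu^2$ |
| (12)(36)(45) | (0,0;1,1) | $1$ |
| (14)(23)(56) | (2,2;3,3) | $tu$ |
| (16)(23)(45) | (2,0;1,1), (2,2;1,3) | $t+t^2u$ |
| (16)(25)(34) | (2,2;1,1) | $t^2u^2$ |

This is the vector $\Psi_3(t,u)$ of [4, Appendix B].

## Appendix B. The dislocation polynomials for $n=3$

For $m=1,2,3$ and $\rho$ just below $m/6$, the words $\varepsilon$ are $000100$, $001001$ and $010101$. The table lists the seven matchings of $\Gamma_3$ by the pairs they carry, omitting the central edge.

| pairs | $\mathrm{st}_1$ | $\mathrm{st}_2$ | $\mathrm{st}_3$ |
|---|---|---|---|
| 04 14 24 34 05 15 25 35 | 2 | 1 | 2 |
| 04 41 42 43 05 15 25 35 | 1 | 0 | 0 |
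| 13 44 50 42 43 05 15 25 | 0 | 1 | 1 |
| 22 34 51 44 50 43 05 15 | 1 | 2 | 2 |
| 31 24 52 34 51 44 50 05 | 2 | 3 | 3 |
| 40 14 24 34 50 51 52 53 | 1 | 4 | 4 |
| 40 41 42 43 50 51 52 53 | 0 | 3 | 2 |

The three columns give $2+3t+2t^2$, $\;1+2t+t^2+2t^3+t^4$ and $1+t+3t^2+t^3+t^4$, in agreement with [4, Appendix C].
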